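\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\head}[1]{\medskip\noindent\underline{\em #1}\quad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Existence and Maximal Mass of the $\sigma$-Meson Pole\\
from Chiral Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that an analytic and unitary Goldstone-boson $S$ wave must have a light
resonance pole if its left-hand cut is repulsive over a sufficient range
$-L<s<0$ and the amplitude is of moderate size beyond it. No Lagrangian,
unitarization scheme or phase-shift data are used. For massless pions the pole
obeys $|s_\sigma|\le(1+o(1))\,16\pi^2F^2/\ln(L/F^2)$ at large $L$, and the
coefficient is optimal under these assumptions. For massive pions we derive an
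inequality in closed form between the scattering length and the pole positions.
It shows that the observed $f_0(500)$ is too heavy for a linear $\sigma$ model
whose left-hand cut stays repulsive up to 2~GeV, unless the mean of $|S|$ beyond
that point exceeds 70. The negative background phase is traced to crossing
symmetry, and its size is bounded from below by the poles themselves.
\end{abstract}

\section{Introduction}

The position of the $\sigma$ pole is now known accurately from the Roy equations
and $\pi\pi$ data \cite{CCL,GKPR}. Earlier, Ishida \cite{Ishida} had argued that
this meson is the $\sigma$ of the linear $\sigma$ model (L$\sigma$M). In his
account a light pole appears whichever way the chiral Born amplitude is
unitarized, and it is partly hidden by a repulsive phase $\delta_{BG}$ due to the
$\lambda\phi^4$ term. These statements were supported by particular
unitarizations. Here we ask what follows for all analytic ones at once.

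We begin by proving that the pole exists, with an asymptotically sharp bound on
its mass and an inequality for its width. We then include the pion mass and
confront the bound with the observed pole. After that we derive the sign and a
minimal size of $\delta_{BG}$, and compare with other analyses. The new step is
that a repulsive left-hand cut is a \emph{convex} constraint on $\ln S$, and so
can be inserted into a sum rule for the zeros of $S$.

\section{Mass and Width of the $\sigma$ Pole and Linear $\sigma$ Model}

\head{Assumptions}
Let $t(s)$ be the singlet $S$ wave, $\rho=\sqrt{1-4m_\pi^2/s}$ and
$S=1+2i\rho t$. Values on the cuts are taken from above. Elastic unitarity gives
$S^{\rm II}=1/S$, so resonance poles are zeros of $S$ on the first sheet. We use
the word ``pole'' for such a zero also when there is some inelasticity. Fix
$L>0$ and $R>4m_\pi^2$. We assume the following.
\begin{itemize}
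\item[(A)] $t$ is real analytic in the cut plane and grows at most like a power.
It is continuous up to the cuts, except at finitely many real points outside
$[-L,R]$, where power singularities are allowed.
\item[(U)] $|S|\le1$ on the right-hand cut, and $\eta=|S|>0$ for $s\le R$.
\item[(C)] The left-hand cut is \emph{repulsive} up to $L$: $\Im t\le0$ for
$-L\le s<0$.
\end{itemize}
No sign is assumed for $s<-L$. That region enters through one number $B\ge1$,
an upper bound on the geometric mean of $|S|$ there. The mean is taken with the
weight specified in each proof, and a pointwise bound $|S|\le B$ always suffices.

As explained in \S3, (C) holds when even-spin exchange dominates. It holds for
the bubble sums of the L$\sigma$M, where $\Im t=0$. It also holds for $N/D$
amplitudes driven by the exchange of a $\sigma$ of nonzero width. A tachyon
beyond $-L$ is allowed by (A), but complex poles on the first sheet are not.

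Condition (C) says that $\Re S\ge1$. With $u=\ln|S|$ and
$v=\arg S\in(-\pi/2,\pi/2)$ this reads $u\ge-\ln\cos v$. Minimizing over $v$
gives, for $p>0$ and $\beta\ge0$,
\begin{equation}
pu+\beta v\ge-p\,g(\beta/p),\qquad
g(\kappa)=\kappa\arctan\kappa-\tfrac12\ln(1+\kappa^2).
\label{convex}
\end{equation}
Since $g'=\arctan\kappa$, we also have
\begin{equation}
p\,g(\beta/p)\le\min\{\beta^2/2p,\ \pi\beta/2\}.
\label{gbound}
\end{equation}

\head{Chiral limit}
For $m_\pi=0$ the low-energy theorem \cite{Weinberg} reads
\begin{equation}
t(s)=\alpha s+O(|s|^{1+\epsilon}),\qquad \alpha=1/(16\pi F^2),
\label{LET}
\end{equation}
with some $\epsilon>0$ and $F$ the pion decay constant. For $N_f$ flavours
$\alpha=N_f/(32\pi F^2)$. The inelasticity below $R$ is measured by
\[
\Delta=\frac1{2\pi}\int_0^R\frac{dx}{x^2}\ln\frac1{\eta(x)} .
\]

\begin{theorem}
Assume {\rm(A), (U), (C)} and \eqref{LET}. Let $z_j$ be the zeros of $S$ with
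$\Im z_j>0$. Then
\begin{equation}
\sum_{|z_j|<R}\Im\Big(-\frac1{z_j}\Big)\ \ge\ \alpha-\Delta-\alpha_* ,
\label{main}
\end{equation}
where $\alpha_*$ may be either of
\begin{align}
\alpha_1&=\frac12\Big(\frac1L+\frac1R\Big)
 +\frac2\pi\sqrt{\frac1L\Big(\frac1L+\frac1R\Big)}\,\ln B,\label{a1}\\
\alpha_2&=\frac{\pi(\ell+5)+4\ln B}{R\,\ell^2},
 \qquad \ell=\ln\frac LR>0.\label{a2}
\end{align}
In particular, if $\alpha>\Delta+\alpha_*$ there is a pole with $|s_\sigma|<R$.
\end{theorem}

Three consequences can be read off when $\Delta$ is negligible.

(i) For large $L$, \eqref{a1} places a pole below about
$|s|=1/(2\alpha)=8\pi F^2$. This is the scale at which the tree amplitude reaches
$1/2$. The perturbative unitarity argument \cite{LQT} only shows that
perturbation theory fails there.

(ii) Let $\alpha L\to\infty$ with $\Delta=o(\alpha)$ and
$\ln B=o(\ln\alpha L)$. Taking $R$ to be any fixed multiple, greater than one,
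of $\pi/(\alpha\ln\alpha L)$ in \eqref{a2} gives
\begin{equation}
|s_\sigma|\le\frac{\pi+o(1)}{\alpha\ln(\alpha L)},
\qquad\text{that is,}\qquad
|s_\sigma|\le\frac{(16\pi^2+o(1))F^2}{\ln(L/F^2)}\quad(N_f=2).
\label{triv}
\end{equation}

(iii) If the only pole below $R$ is $s_\sigma=(M-i\Gamma/2)^2$, then
\begin{equation}
\frac{M\Gamma}{(M^2+\Gamma^2/4)^2}\ge\alpha-\Delta-\alpha_* .
\end{equation}
This is valid at any coupling. It takes the place of the tree-level relation
$\Gamma/M^3=3\alpha/2$ used in Ref.~\cite{Ishida}.

\head{Proof of Theorem 1}
By (A), $S$ becomes bounded in the upper half plane after multiplication by a
rational function without zeros or poles there. The canonical factorization
\cite{Garnett}, normalized by $S(0)=1$, is then
\begin{equation}
S(s)=e^{2ics}\prod_j\frac{1-s/z_j}{1-s/\bar z_j}\,
\exp\Big[\frac s{\pi i}\int_{-\infty}^{\infty}\frac{d\mu(x)}{x(x-s)}\Big].
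\label{fact}
\end{equation}
Here $c\ge0$, and $d\mu$ is $u\,dx$ minus a positive singular measure. Near
$[-L,R]$ the function $S$ is continuous and nonzero, so zeros do not accumulate
there and $d\mu=u\,dx$. By \eqref{LET}, $u/x^2$ is integrable at $x=0$. The slope
at the origin is
\begin{equation}
\alpha=c+\sum_j\Im\Big(-\frac1{z_j}\Big)-\frac1{2\pi}\int\frac{d\mu}{x^2}.
\label{slope}
\end{equation}
At $s=-y$, $0<y<L$, the phase continued from $s=0$ is the principal one, because
$\Re S\ge1$. Hence
\begin{equation}
v(-y)=-2cy-2\sum_j\theta_j(y)+\frac y\pi\,{\rm P}\!\!\int\frac{d\mu(x)}{x(x+y)},
\label{phase}
\end{equation}
with $\theta_j=\arg z_j-\arg(z_j+y)\in(0,\pi)$.

Now take a weight
\begin{equation}
w(s)=1-\frac s\pi\int_0^L\frac{\beta(y)\,dy}{y(y+s)},\qquad \beta\ge0,
\label{weight}
\end{equation}
with $\beta/y\in L^{3/2}$. On its cut $w(-y)=p(y)-i\beta(y)$. We require
$p>0$ almost everywhere and $w(R)=0$. Then $w$ decreases from 1 along the
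positive axis, and it is negative for $s>R$, at infinity, and for $s<-L$.

Multiply \eqref{phase} by $\beta/(2\pi y^2)$, integrate, and add \eqref{slope}.
The integrations may be interchanged. Near $[-L,0]$ this is the duality of the
Hilbert transform between $L^{3/2}$ and $L^3$, as $u/x$ is bounded there.
Elsewhere it is Fubini's theorem. The result is the identity
\begin{equation}
\alpha=c\,w(\infty)+\sum_j\phi_j
-\frac1{2\pi}\int_0^L(pu+\beta v)\frac{dy}{y^2}
-\frac1{2\pi}\int_{x\notin[-L,0]}w\,\frac{d\mu}{x^2},
\label{sumrule}
\end{equation}
where $\phi_j=\Im(-1/z_j)-\pi^{-1}\int_0^L\beta\theta_j\,dy/y^2$. Since
\[
\theta_j\ge\sin\theta_j=\frac{y\Im z_j}{|z_j|\,|z_j+y|}
\ge\frac{y\Im z_j}{|z_j|\,(|z_j|+y)},
\]
we have $\phi_j\le w(|z_j|)\,\Im(-1/z_j)$.

Thus the term in $c$ and all zeros with $|z_j|\ge R$ contribute negatively or
not at all. By (U), so does the region $x>R$. The region $0<x<R$ contributes at
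most $\Delta$. On $(-L,0)$ we use \eqref{convex}, and for $x<-L$ we define $B$
with the weight $|w|\,dx/x^2$. This proves \eqref{main} for any
$\alpha_*\ge(I+J\ln B)/2\pi$, where
\begin{equation}
I=\int_0^Lp\,g(\beta/p)\frac{dy}{y^2},\qquad
J=\int_L^\infty|w(-x)|\frac{dx}{x^2}.
\end{equation}
It remains to choose $w$. Each of the two functions below is analytic off
$[-L,0]$, bounded at infinity, equal to 1 at $s=0$ and to 0 at $s=R$. Its
singularities are integrable, so Cauchy's formula puts it in the form
\eqref{weight}.

\emph{First weight.} Let $\zeta=\sqrt{1+L/s}$, $\zeta_R=\sqrt{1+L/R}$ and
\[
w=1-\frac{2\zeta_R^2}{\zeta(\zeta+\zeta_R)} .
\]
On the cut $\zeta=-i\zeta_Rr$ with $r>0$, and
\[
p=\frac{3+r^2}{1+r^2},\qquad \beta=\frac2{r(1+r^2)},\qquad
\frac{|dy|}{y^2}=\Big(\frac1L+\frac1R\Big)2r\,dr .
\]
Use the second bound in \eqref{gbound} for $r<1/5$ and the first for $r>1/5$:
\[
\frac{I}{1/L+1/R}\le\int_0^{1/5}\frac{2\pi\,dr}{1+r^2}
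+\int_{1/5}^\infty\frac{4\,dr}{r(1+r^2)(3+r^2)}<1.241+1.815<\pi .
\]
For $s<-L$ we have $0<\zeta<1$ and $dx/x^2=2\zeta\,d\zeta/L$. Therefore
\[
J=\frac{4\zeta_R^2\ln(1+1/\zeta_R)-1}{L}<\frac{4\zeta_R}L .
\]
This gives \eqref{a1}.

\emph{Second weight.} For $L>R$ let $\cosh\chi=\sqrt{(s+L)/(s+R)}$ and
\[
N(s)=\chi^2+\frac{\pi^2}4\Big(1-\frac1{\cosh\chi}\Big),\qquad
w=\Big(1-\frac sR\Big)\frac{N(s)}{N(0)} .
\]
The function $N$ is analytic off $[-L,-R]$, is $O(1/s)$ at infinity, and has
$N(0)\ge\ell^2/4$. For $0<y<R$, $w(-y)$ is positive and $\beta=0$. For $R<y<L$
we have $\chi=\xi-i\pi/2$ with $\cosh^2\xi=(L-R)/(y-R)$, and
\[
N=\xi^2-ib,\qquad b=\pi\xi+\frac{\pi^2}{4\sinh\xi},\qquad
\Big(1+\frac yR\Big)\frac{|dy|}{y^2}\le\frac2R\tanh\xi\,d\xi .
\]
By \eqref{gbound}, $\xi^2g(b/\xi^2)\le(\pi^2/2)(1+h)$, where
\[
h=\frac\pi{4\sinh\xi}\quad(\xi\le1),\qquad
h=\frac\pi{2\sinh\xi}+\frac{\pi^2}{16\sinh^2\xi}\quad(\xi>1).
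\]
With $d=\int_0^1d\xi/\cosh\xi=0.8658$,
\[
2\int_0^\infty h\tanh\xi\,d\xi
=\frac\pi2d+\pi\Big(\frac\pi2-d\Big)+\frac{\pi^2}8\ln\coth1=3.91<4 .
\]
Also $\int_R^L(1+y/R)\,dy/y^2<(\ell+1)/R$. Hence
$I\le\pi^2(\ell+5)/(2RN(0))$.

For $s=-x<-L$ we have $\chi=-i\varphi$ with $\sin^2\varphi=(L-R)/(x-R)$. Using
$\varphi\cot\varphi\le1$,
\[
RN(0)\,J\le\int_0^{\pi/2}2\cot\varphi
\Big[\varphi^2+\frac{\pi^2}4(\sec\varphi-1)\Big]d\varphi
\le\frac{\pi^2}4+\frac{\pi^2}2\ln2<2\pi .
\]
This gives \eqref{a2} and completes the proof. \hfill$\square$

\head{Optimality}
The constant $\pi$ in \eqref{triv} cannot be lowered. Consider the bubble sum of
the large-$N$ L$\sigma$M \cite{CJP,Einhorn}, with its tachyon at $-2L$:
\begin{equation}
\frac1{t(s)}=\frac1{\alpha s}+\frac1{2\alpha L}+\frac1\pi\ln\frac{-s}{2L}.
\label{bubble}
\end{equation}
The right side has a negative imaginary part in the upper half plane, so $t$ has
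no poles there. The amplitude is elastic for all $s>0$ and real on $[-L,0)$.
Thus (A), (U), (C) and \eqref{LET} hold, with $\Delta=0$. Further,
$|S(-x)|\le1+2\pi/|\ln(x/2L)|$. The logarithm of this is integrable in
$\varphi$ uniformly for $R\le L/2$, so $B$ stays bounded as $\alpha L\to\infty$.

A zero $z=|z|e^{i\theta}$ of $S$ solves $1/t=-2i$, that is,
\[
\frac{\sin\theta}{\alpha|z|}=1+\frac\theta\pi,\qquad
\frac{\cos\theta}{\alpha|z|}=\frac1\pi\ln\frac{2L}{|z|}-\frac1{2\alpha L}.
\]
The first equation gives $\alpha|z|\le1$. The two together then give
\[
\frac1{\alpha|z|}=\frac1\pi\ln(\alpha L)+\frac1\pi\ln\frac1{\alpha|z|}+O(1).
\]
So \emph{every} zero satisfies $\alpha|z|\ln(\alpha L)\to\pi$. To leading order,
no amplitude in our class has a heavier lightest pole than the bubble sum.

\head{Massive pions}
Set $m_\pi=1$ and let $a=t(4)$ be the scattering length. Chiral symmetry places
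an Adler zero between $s=0$ and threshold \cite{Weinberg}. We use only the
resulting sign $t(0)<0$.

In the variable $\rho$, $S$ is analytic for $\Im\rho>0$ and
$S(-\bar\rho)=\overline{S(\rho)}$. The right-hand cut is $0<\rho<1$. The region
$s<-L$ is $1<\rho<\rho_L$ with $\rho_L=\sqrt{1+4/L}$. The repulsive part of the
cut is $\rho>\rho_L$. Define
\begin{gather*}
q=\sqrt{\rho_L^2-\rho^2},\qquad T=\frac\rho{\rho_L+q},\qquad
\tau=\frac{\sqrt{1-4/R}}{\rho_L},\qquad \nu=\sqrt{1-\tau^2},\\
H(\tau)=-\frac{1+\tau}2\ln\frac{1+\tau}2-\frac{1-\tau}2\ln\frac{1-\tau}2 .
\end{gather*}
Let $\rho_j$ run over all zeros of $S$ with $\Im\rho_j>0$. A resonance gives two
of them, $\rho_j$ and $-\bar\rho_j$, and a virtual state gives one.

\begin{theorem}
Assume {\rm(A), (U), (C)}, $t(0)<0$, and $\eta=1$ for $4\le s\le R$. Then
\begin{equation}
a\le\sum_j\Phi(\rho_j)+c_0+c_1\ln B,
\label{massive}
\end{equation}
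where
\begin{gather}
\Phi=\frac1{1-\nu}\Im\frac{\nu q/\rho_L-1}{\rho}
=\frac{\Im T}{2\rho_L}\Big(\frac1{|T|^2}-\frac{1+\nu}{1-\nu}\Big),\\
c_0=\frac{H(\tau)}{\pi\rho_L(1-\nu)},\qquad
c_1=\frac{\nu\sqrt{\rho_L^2-1}-\rho_L+1}{\pi\rho_L(1-\nu)} .
\end{gather}
\end{theorem}

The function $\Phi$ is positive only in the region $D_R$ defined by
$|T|^2<(1-\nu)/(1+\nu)$. This is a bounded neighbourhood of threshold that ends
on the real axis at $s=R$. A scattering length above $c_0+c_1\ln B$ therefore
forces a pole in $D_R$.

\head{Proof of Theorem 2}
At $\rho=\infty$ we have $S\simeq2i\rho\,t(0)$, so zeros do not accumulate there
and there is no exponential factor. The analogues of \eqref{fact} and
\eqref{slope} are
\begin{gather}
S=\prod_j\frac{1-\rho/\rho_j}{1-\rho/\bar\rho_j}\,
\exp\Big[\frac{2i\rho}\pi\int_0^\infty\frac{d\mu(x)}{\rho^2-x^2}\Big],
\label{factm}\\
a=\sum_j\Im\Big(-\frac1{\rho_j}\Big)-\frac1\pi\int_0^\infty\frac{d\mu}{x^2}.
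\label{am}
\end{gather}
On the imaginary axis $S$ is real, and it is positive at both ends. The number
of zeros on this axis is thus even, and the product tends to 1 at infinity.
Continuing the phase from $i\infty$ to the real axis gives, for $\rho>\rho_L$,
\begin{equation}
v(\rho)=\sum_j\Im\ln\frac{\rho-\rho_j}{\rho+\rho_j}
+\frac{2\rho}\pi\,{\rm P}\!\!\int_0^\infty\frac{d\mu(x)}{\rho^2-x^2}.
\label{vm}
\end{equation}
Put $k=\sqrt{\rho^2-\rho_L^2}$ and
\[
A=\frac1\pi\int_{\rho_L}^\infty u\,\frac{d\rho}{\rho^2},\qquad
V=\frac1\pi\int_{\rho_L}^\infty\frac vk\,\frac{d\rho}{\rho^2}.
\]
Taking $k$ as integration variable one finds
\[
\int_{\rho_L}^\infty\frac{2\rho}{\rho^2-x^2}\,\frac{d\rho}{\rho^2k}
=\frac\pi{x^2}\Big(\frac1{q(x)}-\frac1{\rho_L}\Big)
=\frac\pi{\rho_L^2}\,T'(x).
\]
For real $x>\rho_L$ the principal value is the real part of this. The logarithm
in \eqref{vm} equals $-\int_0^{\rho_j}2\rho\,dx/(\rho^2-x^2)$. We interchange the
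integrations as before, now with $u/x\in L^3$ and $1/(\rho k)\in L^{3/2}$, and
obtain
\begin{equation}
V=-\frac1{\rho_L^2}\sum_j\Im T(\rho_j)-\frac A{\rho_L}
+\frac1\pi\int_0^{\rho_L}\Big(\frac1q-\frac1{\rho_L}\Big)\frac{d\mu}{x^2}.
\label{V}
\end{equation}
Let $\gamma=\nu\rho_L$, which is the value of $q$ at $s=R$. Combining \eqref{am}
and \eqref{V}, with $T=(\rho_L-q)/\rho$, gives
\begin{equation}
(1-\nu)\Big[a-\sum_j\Phi(\rho_j)\Big]
=-(A+\gamma V)+\frac1\pi\int_0^{\rho_L}\Big(\frac\gamma q-1\Big)\frac{d\mu}{x^2}.
\label{summ}
\end{equation}
In the last integral the elastic region gives zero. The rest of the right-hand
cut gives a nonpositive amount, since there $\gamma\ge q$ and $d\mu\le0$. The
interval $1<x<\rho_L$ gives at most $(1-\nu)c_1\ln B$, where $B$ is defined with
the weight $(\gamma/q-1)\,dx/x^2$. Finally, by \eqref{convex},
\begin{equation}
A+\gamma V\ge-\frac1\pi\int_{\rho_L}^\infty g(\gamma/k)\frac{d\rho}{\rho^2}
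=-\frac{H(\tau)}{\pi\rho_L}.
\label{entropy}
\end{equation}
To check the equality, regard $\rho_L\int g\,d\rho/\rho^2$ and $H$ as functions
of $\nu$. Both vanish with their first derivatives at $\nu=0$. Because
$g''=1/(1+\kappa^2)$, both have the second derivative
$\tau^{-3}\operatorname{artanh}\tau-\tau^{-2}$. Equations \eqref{summ} and
\eqref{entropy} prove the theorem. \hfill$\square$

\head{The observed pole}
Take $R=16$, below which elasticity is exact. Consider an amplitude with the
central values $a=0.220$ and $s_\sigma=6.2\pm12.3i$ of Ref.~\cite{CCL} and, as
found there, no lighter pole in $D_{16}$. The $\sigma$ itself lies outside
$D_{16}$ and has $\Phi<0$. Heavier poles can only lower the sum further.
Substitution in \eqref{massive} gives the lower bounds on $B$ in
Table~\ref{tab}. A shift of $0.01$ in $a-\sum\Phi$ changes the bound on $\ln B$
by $0.01/c_1$.

\begin{table}[h]
\centering
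\caption{The mean of $|S|$ beyond $-L$ needed to reproduce the observed $\sigma$
pole with a left-hand cut that is repulsive up to $L$.}
\label{tab}
\medskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
$L/m_\pi^2$ & $\sqrt L$/GeV & $c_0$ & $c_1$ & $\sum\Phi$ for $\sigma$ & $B$\\
\hline
50  & 0.99 & 0.196 & 0.0802 & $-0.124$ & $>6$\\
100 & 1.40 & 0.177 & 0.0568 & $-0.123$ & $>18$\\
200 & 1.97 & 0.167 & 0.0408 & $-0.122$ & $>70$\\
400 & 2.79 & 0.162 & 0.0294 & $-0.121$ & $>400$\\
\hline
\end{tabular}
\end{table}

For comparison, the contact term of the L$\sigma$M with a 600~MeV $\sigma$ gives
$|t|=5(m_\sigma^2-m_\pi^2)/(32\pi F^2)\approx2$, or $|S|\approx4$. Thus
{\bf no amplitude of comparable size that obeys (A) and (U), and is repulsive up
to 1.4~GeV or beyond, reproduces the observed pole and scattering length}. An
attractive exchange has to set in earlier. In QCD the $\rho$ meson provides it.

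\section{Origin of the Repulsive Phase and Relation to Other Work}

\head{Crossing and the sign of $\delta_{BG}$}
With Mandelstam analyticity the crossed partial-wave expansion converges for
$-32<s<0$, and gives \cite{CM,ACGL}
\begin{equation}
\Im t_0^I(s)=\frac2{s-4}\int_4^{4-s}\!dx\sum_{I',l}C_{II'}(2l+1)
P_l\Big(1+\frac{2s}{x-4}\Big)\Im t_l^{I'}(x).
\label{crossing}
\end{equation}
The crossing coefficients are $C_{0I'}=(\frac13,1,\frac53)$ and
$C_{2I'}=(\frac13,-\frac12,\frac16)$. The prefactor is negative. The argument of
$P_l$ is at most $-1$, so $P_l$ has the sign $(-1)^l$.

For $I=0$, therefore, every even-spin exchange has the sign required by (C), and
only odd spins oppose it. For $I=2$ the odd spins come with a negative
coefficient, so (C) holds on the whole interval without any dynamical assumption.

Equation \eqref{factm} splits the phase shift uniquely into pole terms and cut
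terms. We call $\delta_{BG}$ the term that comes from $-L<s<0$:
\begin{equation}
\delta_{BG}(s)=-\frac\rho\pi\int_{\rho_L}^\infty\frac{u(x)\,dx}{x^2-\rho^2}.
\label{dbg}
\end{equation}

\begin{theorem}
Assume {\rm(A), (U), (C)}, elasticity near threshold and $t(0)\ne0$. Then $A>0$,
and $\delta_{BG}$ is strictly decreasing with $\delta_{BG}\le-A\rho$ for all
$s>4$. If $t(0)<0$, then for every $0<\nu<1$ and $\tau=\sqrt{1-\nu^2}$,
\begin{equation}
(1-\nu)\rho_LA\ \ge\ \nu\sum_j\Im T(\rho_j)
-\frac{H(\tau)+\nu\big(\sqrt{\rho_L^2-1}-\rho_L+1\big)\ln B}{\pi}.
\label{comp}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} By (C), $u\ge0$ in \eqref{dbg}, and $u\to\infty$ as
$s\to0$. The function $\rho/(x^2-\rho^2)$ increases with $\rho$ and exceeds
$\rho/x^2$. This proves the first part.

For the second, consider the integral in \eqref{V}. Its part $x<1$ is
nonpositive by (U). Its part $1<x<\rho_L$ is at most
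$(\sqrt{\rho_L^2-1}-\rho_L+1)\ln B/(\pi\rho_L^2)$, with $B$ defined by the weight
$(1/q-1/\rho_L)\,dx/x^2$. Inserting this bound on $V$ in \eqref{entropy}, which
holds for any $\nu$, gives \eqref{comp}. \hfill$\square$

\medskip
Every pole has $\Im T>0$, and $H=O(\nu^2\ln\nu)$ for small $\nu$. The right side
of \eqref{comp} is therefore positive for small $\nu$ as soon as the pole sum
exceeds the term in $\ln B$. In this sense the attraction of a pole must be
compensated by a minimal repulsion. Reference~\cite{Ishida} obtained such a
compensation from the $\lambda\phi^4$ vertex, and \eqref{comp} needs no such
vertex. The theorem does not fix the sign of the phase generated by $s<-L$.

\head{Relation to other work}
The factorization \eqref{factm} and the sum rule \eqref{am} are the
representation of Zheng and collaborators \cite{Zheng}. They, and earlier Xiao
and Zheng \cite{XZ}, found a negative cut contribution by evaluating chiral
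amplitudes on the left-hand cut, and inferred the $\sigma$ from the measured
phase shifts. Equation \eqref{am} alone cannot locate a pole, because heavy poles
and inelasticity also contribute positively to it. Our weights reverse the sign
of those terms. The price is an integral of $\arg S$ along the left-hand cut,
which \eqref{convex} controls. Weighted sums over zeros of this kind go back to
Carleman's formula \cite{Levin}.

The analyses of Refs.~\cite{CCL,GKPR} determine the physical pole far more
precisely than any bound here. They use the $S$-wave phase as input and concern
one amplitude. Theorems 1 and 2 use no phase shift and cover a whole class.
The numerical bootstrap \cite{GPV} also finds $\sigma$-like zeros, in particular
extremal amplitudes, but does not show that every amplitude has one.

Triviality bounds on the scalar mass are known from regularized $\phi^4$ theory
\cite{DN,LW} and from its large-$N$ limit \cite{Einhorn,HNV}. Those studies
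already indicated that a QCD-like ratio $M/F$ is out of reach of the L$\sigma$M,
and the large-$N$ pole of Ref.~\cite{Lyu} is indeed too light.
Equation \eqref{triv} is a bound of the same logarithmic form, derived from the
$S$ matrix alone, with the existence of the pole as part of the conclusion. We
know of no earlier result of this kind. Its coefficient agrees with the large-$N$
one. For three pions it is six times the one-loop $\phi^4$ estimate, which
assumes the Lagrangian and so uses more than the sign (C).

It has been argued from the chiral expansion that new states must appear near
$4\pi F/\sqrt{N_f}$ \cite{SS,CDG}. Under our assumptions Theorem 1 proves a
statement of this type and identifies the state as a singlet scalar.

\section{Concluding remark}

The low-energy theorem, unitarity and a repulsive left-hand cut of sufficient
range force a scalar pole, whose mass obeys the sharp bound \eqref{triv}. The
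same condition makes the background phase negative. This turns the claims of
Ref.~\cite{Ishida} about the existence of the pole and the sign of $\delta_{BG}$
into theorems that do not depend on how the amplitude is unitarized. It also
limits the identification made there, since by Table~\ref{tab} the observed
$\sigma$ needs an attractive exchange in addition.

The results are conditional on cut-plane analyticity and on $B$, which we have
not derived from QCD. They also do not give a data-free proof of the $\sigma$ in
two-flavour QCD itself. There $\rho$ exchange limits (C) to roughly $L=20$. With
$R=50$ the criterion of Theorem 2 then reads $B<3.7$, whereas narrow-$\rho$
exchange in \eqref{crossing} already gives $\Im t\approx4$ at $s=-30$. For that
theory the Roy equations remain the evidence for the pole.

\end{document}
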